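# A short proof of the Wang–Wornell theorem on the Poisson channel, with the exact constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wornell showed that the discrete-time Poisson channel with average power $\varepsilon\to0$ and dark current $c\varepsilon$ carries $\log\frac1\varepsilon-\log\log\frac1\varepsilon+O(1)$ nats per photon. They also showed that the bounded term behaves like $-\log c$ for large $c$, and that pulse-position modulation attains these asymptotics. We give a short, self-contained proof of all these statements. The converse uses Gibbs' inequality and one tangent line to the logarithm. Achievability is one application of Fano's argument. Our bounds match, so they also identify the bounded term: it converges to $\log2-1-(1+c)\log(1+c)+c\log c$.

## 1. Known results and the new statement

Logarithms are natural and $0\log0=0$. Fix $c\ge0$. All asymptotic notation refers to $\varepsilon\downarrow0$ with $c$ fixed, and $\varepsilon$ is always taken small enough. Put
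$$L=\log\frac1\varepsilon,\qquad \lambda=c\varepsilon .$$

On input $X\ge0$, the Poisson channel outputs a Poisson variable $Y$ of mean $X+\lambda$. Its capacity is
$$C(\varepsilon,c)=\sup_{\mathbb E X\le\varepsilon}I(X;Y),$$
and its photon efficiency is $C(\varepsilon,c)/\varepsilon$. Define
$$K(\varepsilon,c)=\frac{C(\varepsilon,c)}{\varepsilon}-L+\log L .$$

In *pulse-position modulation* (PPM), the sender picks a uniformly random slot $J$ in a frame of $n$ slots. It sends $\eta=n\varepsilon$ in slot $J$ and $0$ elsewhere. The receiver records the set $S$ of slots with nonzero output, except that it records $S=\emptyset$ if there are more than $k$ such slots. The case $k=1$ is *simple PPM*, and $k=2$ is *soft-decision PPM*.

Let $R_k=\sup_n I(J;S)/\eta$ be the best photon efficiency of this scheme. The channel is memoryless and each slot has mean input $\varepsilon$, so $I(J;S)\le nC(\varepsilon,c)$. Hence
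$$R_k\le C(\varepsilon,c)/\varepsilon. \tag{1}$$

The result we reprove is the following.

**Theorem A** (Wang and Wornell [1, Theorems 1 and 2]). *For every $c\ge0$,*
$$C(\varepsilon,c)/\varepsilon=L-\log L+O(1). \tag{2}$$
*Moreover,*
$$\lim_{c\to\infty}\liminf_{\varepsilon\downarrow0}\frac{K(\varepsilon,c)}{\log c}=\lim_{c\to\infty}\limsup_{\varepsilon\downarrow0}\frac{K(\varepsilon,c)}{\log c}=-1. \tag{3}$$
*Simple PPM achieves (2), and soft-decision PPM achieves (3).*

### Previous work

The leading term $L$ is due to Lapidoth, Shapiro, Venkatesan and Wang [2]. As recounted in [1], the term $-\log L$ had appeared for $c=0$ and restricted inputs in [3, 4]. The proof in [1] gives
$$-\tfrac32-o(1)\le K(\varepsilon,c)+\log(1+c)\le 2+\log13+o(1),$$
which leaves a gap of about six nats. The later upper bounds of Cheraghchi and Ribeiro [5] target non-asymptotic parameters, and their account of the present regime quotes [1]. I know of no other proof of Theorem A and no sharper converse in this regime.

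For particular modulations more is known. Dolinar, Birnbaum, Erkmen and Moision [6] optimized PPM asymptotically for $c=0$. Jarzyna and Banaszek [7] derived approximate formulas for on-off keying and simple PPM with dark current. Their formulas contain the constants that appear below. Neither paper gives a matching converse for arbitrary inputs.

### What is new

The main contribution is a much shorter proof of Theorem A. The same proof gives a sharper theorem. Let
$$g(t)=(1+t)\log(1+t)-t\log t,\qquad \kappa(c)=\log2-1-g(c).$$
The function $g$ is continuous and increasing on $[0,\infty)$, with $g(0)=0$.

**Theorem B.** *For every $c\ge0$,*
$$C(\varepsilon,c)/\varepsilon\le L-\log L+\kappa(c)+o(1), \tag{4}$$
$$R_2\ge L-\log L+\kappa(c)-o(1), \tag{5}$$
$$R_1\ge L-\log L+\kappa(c)-\log(1+2c)-o(1). \tag{6}$$

By (1), it follows that $K(\varepsilon,c)\to\kappa(c)$ and that soft-decision PPM is optimal to within $o(1)$ nats per photon. For $c>0$ we have $g(c)-\log(1+c)=c\log(1+1/c)\in[0,1]$, so $\kappa(c)/\log c\to-1$. Thus **Theorem B implies every assertion of Theorem A.**

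## 2. The converse: proof of (4)

The following picture motivates the proof. A photon that is alone in its slot is worth about $L+\log x$ nats, where $x$ is the pulse amplitude. A photon that shares its slot is worth at most about $L/2$. Sharing has probability about $x$, so we expect to maximize $\log x-xL/2$. A tangent line to the logarithm will do this.

Fix any input with $\mathbb EX\le\varepsilon$. None of the error terms below depends on this input. Put
$$Z=X+\lambda,\qquad \mu=(1+c)\varepsilon,\qquad \Phi(z)=z\log\frac z\mu-z+\mu .$$
Then $\mathbb EZ\le\mu$, and $\Phi$ is convex and nonnegative. We use two positive numbers close to $L/2$:
$$b=\tfrac12L+\log L,\qquad M=\tfrac12L-3\log L .$$

**Step 1: Gibbs' inequality.** For any positive weights $r_y$, the inequality $\log t\le t-1$ gives
$$H(Y)\le\mathbb E\log\frac1{r_Y}+\sum_y r_y-1 .$$
Take $r_0=1$, $r_1=\mu$, and $r_y=e^{-by}$ for $y\ge2$. Since $e^{-2b}=\varepsilon/L^2$, we have $\sum_y r_y-1=\mu+o(\varepsilon)$. Given $X$, the output has mean $Z$ and equals $1$ with probability $Ze^{-Z}$. Therefore
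$$H(Y)\le\mathbb E\Big[Ze^{-Z}\log\frac1\mu+b\,(Z-Ze^{-Z})\Big]+\mu+o(\varepsilon).$$
In the conditional entropy, keep only the outputs $0$ and $1$:
$$H(Y\mid X)\ge\mathbb E\Big[Ze^{-Z}+Ze^{-Z}\log\frac1Z\Big].$$
Subtracting gives
$$I(X;Y)\le\mathbb E\big[e^{-Z}\Phi(Z)+(1-e^{-Z})(bX+b\lambda+\mu)\big]+o(\varepsilon).$$
Since $\mathbb E[1-e^{-Z}]\le\mu$ and $b\lambda+\mu\to0$, this becomes
$$I(X;Y)\le\mathbb E\big[e^{-Z}\Phi(Z)+(1-e^{-Z})\,bX\big]+o(\varepsilon). \tag{7}$$

**Step 2: a tangent line.** For $x>0$, the definitions of $\Phi$ and $g$ give
$$\frac{\Phi(\lambda+x)-\Phi(\lambda)}{x}=\log\frac x\mu-1+g\Big(\frac\lambda x\Big).$$
By convexity, this chord slope can only grow when $x$ is replaced by $x+\sqrt\varepsilon$. Applying the tangent bound $\log u\le Mu-1-\log M$, we obtain
$$\frac{\Phi(\lambda+x)-\Phi(\lambda)}{x}\le\log\frac{x+\sqrt\varepsilon}{\mu}-1+g(c\sqrt\varepsilon)\le A+Mx, \tag{8}$$
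where
$$A=\log\frac1{\mu M}-2+M\sqrt\varepsilon+g(c\sqrt\varepsilon)=L-\log\frac L2-\log(1+c)-2+o(1).$$

**Step 3: combining the bounds.** By (8), $\Phi(Z)\le\Phi(\lambda)+AX+MX^2$. Also, $Xe^{-Z}\le Ze^{-Z}\le1-e^{-Z}$, and $M+b=L-2\log L\le A$ for small $\varepsilon$. So the integrand in (7) is at most
$$\Phi(\lambda)+X\big[e^{-Z}A+(1-e^{-Z})(M+b)\big]\le\Phi(\lambda)+AX .$$
Take expectations and use $\Phi(\lambda)/\varepsilon=1+c\log\frac c{1+c}$:
$$\frac{I(X;Y)}\varepsilon\le1+c\log\frac c{1+c}+A+o(1)=L-\log L+\kappa(c)+o(1).\qquad\blacksquare$$

## 3. Achievability: proof of (5) and (6)

We treat both receivers at once. Put $a=\frac12$ if $k=2$, and $a=\frac12+c$ if $k=1$. Choose $n=\lceil1/(a\varepsilon L)\rceil$, which to leading order is the frame length suggested by [6, 7]. Then
$$a\eta L\to1,\qquad \log n=L-\log(aL)+o(1). \tag{9}$$

**Step 1: Fano's argument.** Let
$$\alpha=\Pr(J\in S),\qquad \beta=\Pr(S\ne\emptyset,\ J\notin S),$$
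and let $G$ be the indicator of the event $J\in S$. Since $G=0$ whenever $S=\emptyset$, conditioning only on whether $S$ is empty gives
$$H(G\mid S)\le\alpha\log\frac{\alpha+\beta}\alpha+\beta\log\frac{\alpha+\beta}\beta=\alpha\,g(\beta/\alpha).$$
Given $G$ and $S$, there are at most $n$ candidates for $J$ if $G=0$, and at most $|S|$ if $G=1$. Hence
$$H(J\mid G,S)\le(1-\alpha)\log n+\Pr(|S|=2)\log2 .$$
By the chain rule, $I(J;S)=\log n-H(G\mid S)-H(J\mid G,S)$. Therefore
$$I(J;S)\ge\alpha\big[\log n-g(\beta/\alpha)\big]-\Pr(|S|=2)\log2. \tag{10}$$

**Step 2: the three probabilities.** The total count in the frame is Poisson of mean $(1+c)\eta$, so $\Pr(|S|=2)=O(\eta^2)$.

Let $N$ be the total count outside slot $J$. It is Poisson of mean $(n-1)\lambda\le c\eta$, and it is independent of the count in slot $J$. The event defining $\beta$ requires $N\ge1$. The event $J\in S$ occurs whenever slot $J$ has nonzero output and $N<k$. Thus
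$$\beta\le c\eta,\qquad \alpha\ge(1-e^{-\eta})\Pr(N<k)\ge\eta\big(1-a\eta-O(\eta^2)\big).$$
The last step uses $1-e^{-\eta}\ge\eta-\eta^2/2$, $\Pr(N\ge1)\le c\eta$ and $\Pr(N\ge2)=O(\eta^2)$.

In particular, $g(\beta/\alpha)\le g(c)+o(1)$. Substituting into (10) and using (9),
$$\begin{aligned}
\frac{I(J;S)}\eta&\ge\big(1-a\eta-O(\eta^2)\big)\big(\log n-g(c)-o(1)\big)-O(\eta)\\
&=L-\log L-\log a-1-g(c)-o(1).
\end{aligned}$$
For $a=\frac12$ this is (5), and for $a=\frac12+c$ it is (6). $\blacksquare$

## 4. Remarks

**What is simpler in the converse.** Step 1 is a form of the standard duality bound [8], which is also the starting point of [1] and [5]. In [1], a long chain of estimates reduces the problem to maximizing
$$\frac{1-e^{-x}}x\log\frac{x+\lambda}{\mu L}.$$
The maximizer is then confined by a sign analysis of the derivative on two separate ranges of $x$, using a Taylor remainder.

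Here $\log(1/r_y)$ is proportional to $y$ for $y\ge2$. This makes the integrand in (7) a weighted average, with weights $e^{-Z}$ and $1-e^{-Z}$. The single inequality (8) then handles all amplitudes, with no maximizer to locate and no case analysis.

**What is simpler in achievability.** In [1], the transition probabilities and the mutual information are computed for each receiver and then estimated term by term. Inequality (10) replaces both computations. The calculations in [1] also give explicit bounds at finite $\varepsilon$. These are not part of Theorem A, and we have not reproduced them.

**Peak constraints.** Our pulse amplitude $\eta$ tends to $0$. So, as in [1], all the results persist under an additional constraint $X\le\mathcal A$, for any fixed $\mathcal A>0$.

**Simple PPM at large $c$.** A side remark in [1, Section III] asserts that the constant term of simple PPM cannot be better than linear in $c$. Bound (6) shows that it is at least $-2\log(1+c)-2$ once the frame length may depend on $c$. This agrees with the approximation in [7].
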